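\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Non-existence of renormalized solutions of the Vlasov-Maxwell-Boltzmann system for a mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a periodic plasma of three species, two of which differ only by a label. We construct bounded densities and H\"older continuous fields for which the Vlasov-Maxwell-Boltzmann system has no renormalized solution on any time interval. The result covers hard spheres and the inverse power potentials $r^{-p}$ with $p>2$. More precisely, in every solution with a defect measure, the defect charges a hyperplane of velocities.

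\medskip
\noindent{\sc R\'esum\'e.} Pour un plasma p\'eriodique \`a trois esp\`eces, dont deux ne diff\`erent que par une \'etiquette, nous construisons des donn\'ees born\'ees n'admettant aucune solution renormalis\'ee. La mesure de d\'efaut y est in\'evitable.
\end{abstract}

\maketitle

\section{Introduction}

We study the Vlasov-Maxwell-Boltzmann system for three species of unit mass and charges $q_1=q_2=1$, $q_3=-1$:
\begin{equation*}
\cT_{q_i}f_i:=\partial_tf_i+v\cdot\nabla_xf_i+q_i(E+v\wedge B)\cdot\nabla_vf_i=Q(g,f_i),\qquad g=f_1+f_2+f_3 .
\end{equation*}
Here $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $v\in\mathbb R^3$. With $f_+=f_1+f_2$ and $f_-=f_3$, the field satisfies
\begin{equation*}
\begin{cases}
\partial_tE-\nabla_x\wedge B=-J,\quad J=\int(f_+-f_-)v\,dv,&\nabla_x\cdot E=\int(f_+-f_-)\,dv,\\
\partial_tB+\nabla_x\wedge E=0,&\nabla_x\cdot B=0 .
\end{cases}
\end{equation*}
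The collision operator is $Q(g,f)=\iint b(v-v_*,\sigma)(g'_*f'-g_*f)\,d\sigma dv_*$, in the $\sigma$-representation of \cite{Vi}. Species $1$ and $2$ are mechanically identical, like the two spin states of one particle. Thus $(f_+,f_-,E,B)$ solves the two-species system of \cite{book}. The natural a priori bound for that system is
\begin{equation}\label{entropy}
\sum_\pm H(f_\pm|M_0)(t)+\frac12\|(E,B)(t)\|_{L^2}^2\le\sum_\pm H(f^{\rm in}_\pm|M_0)+\frac12\|(E^{\rm in},B^{\rm in})\|_{L^2}^2,
\end{equation}
where $M_0=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $H(f|M_0)=\iint(f\log(f/M_0)-f+M_0)\,dxdv$. We have dropped the entropy dissipation, which will not be needed.

Whether the renormalized solutions of DiPerna and Lions \cite{DL} survive the coupling with Maxwell's equations is a long-standing question (see the preface of \cite{book}). The difficulty is that the fields are too rough for the transport theory of \cite{DL2}. Smooth solutions exist near equilibrium \cite{Guo}. For large data and cutoff kernels, Lions \cite{Li} obtained measure-valued solutions. For long-range interactions, Ars\'enio and Saint-Raymond \cite{ASR} adapted the method of Alexandre and Villani \cite{AV} and obtained solutions with a defect measure. They noted that their method extends to several species. It was left open whether these weakenings reflect the equations or only the proofs. In the absence of a force, the recent preprint \cite{LN} states that the defect vanishes for hard potentials.

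We show here that, for the mixture above, \emph{renormalized solutions do not always exist}, with or without angular cutoff. The defect measure therefore cannot be removed from the multi-species form of the theorem of \cite{ASR}.

The proof has three steps. First, a Maxwellian drifting faster than light is left undisturbed by a large family of rough electromagnetic waves. This state is unique among solutions with a defect measure, so the field of every solution is known exactly. Second, a uniform magnetic field carries particles through infinitely many Cherenkov resonances in finite time, and this mixes the two labels. Third, the mixing cannot be undone after the last resonance.

Finite-time mixing by a cascade of shears goes back to constructions such as \cite{De}, and is behind the examples of anomalous dissipation in \cite{CCS}. Our cascade resembles a composition of standard maps with increasing coefficients \cite{Bl}. The gain obtained by integrating a force along trajectories is the idea behind the positive results of Champagnat and Jabin \cite{CJ}, for forces in $H^{3/4}$, and of Jabin and Masmoudi \cite{JM}, for relativistic particles. The first step is a modulated entropy argument in the spirit of \cite{book}, with a truncation of the momentum that allows drifts faster than light.

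The construction needs two identical species, the torus, and velocities larger than the speed of light. It does not settle existence for one or two species. It says nothing about the relativistic system or about the force-free defect measure of \cite{AV}.

\section{Renormalized solutions of the mixture}

We assume that $b(z,\sigma)=|z|^\gamma b_0(\theta)$, where $\theta$ is the deviation angle and $-1\le\gamma\le1$, and that one of the following holds:
\begin{itemize}
\item \emph{cutoff:} $0\le b_0\le C$, in which case we set $s=0$;
\item \emph{long range:} $C^{-1}\theta^{-2-2s}\le b_0\le C\theta^{-2-2s}$ with $0<s<\frac12$.
\end{itemize}
This includes hard spheres and the potentials $r^{-p}$ with $p>2$, for which $s=1/p$ and $\gamma=1-4/p$.

We call $\beta\in C^2([0,\infty))$ \emph{admissible} if it is concave, vanishes at $0$ and is eventually constant. As is customary near equilibrium, we renormalize $G=f/N$, where $N(v)$ is any global Maxwellian. The renormalized equation for a density $f$ of charge $q$ is
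\begin{equation}\label{ren}
\begin{aligned}
\cT_q\big(N\beta(G)\big)={}&Q\big(g,N\beta(G)\big)+\big(\beta(G)-G\beta'(G)\big)\big(\cT_qN-Q(g,N)\big)\\
&+\iint b\,g'_*N'\big[\beta(G)+\beta'(G)(G'-G)-\beta(G')\big]d\sigma dv_*+\nu .
\end{aligned}
\end{equation}
It is understood in the sense of distributions on $[0,T)$, with the initial data. The integral on the second line is non-negative and is required to be locally integrable. The \emph{defect} $\nu$ is a non-negative Radon measure.

This is the decomposition of \cite{AV} with the weight $N$. For cutoff kernels, the right-hand side is just $\beta'(G)Q(g,f)+(\beta(G)-G\beta'(G))\cT_qN+\nu$. In that case \eqref{ren} with $\nu=0$ follows from the usual equations for $\beta(f)$, on approximating $N(v)\beta(z/N(v))$ by finite sums $\sum\phi_i(v)\beta_i(z)$.

A \emph{solution of the two-species system with a defect measure} is a quadruple $(f_+,f_-,E,B)$ with $f_\pm\ge0$ such that:
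\begin{itemize}
\item $f_\pm$ conserve their total mass and satisfy \eqref{ren} for all $N$ and $\beta$;
\item Maxwell's equations hold in the sense of distributions;
\item \eqref{entropy} holds for almost every $t$.
\end{itemize}
A \emph{solution of the three-species system with a defect measure} is such a quadruple together with a splitting $f_+=f_1+f_2$, in which $f_1,f_2\ge0$ also satisfy \eqref{ren}. It is a \emph{renormalized solution} if all the defects vanish.

This definition requires that forgetting the labels give a solution of the unlabelled system. Classical solutions have this property, and any approximation that treats species $1$ and $2$ alike respects it. We will use it in an essential way.

Throughout, we set
\[
U=\sqrt2\,e_3,\qquad w=v-U,\qquad M=M_0(w),\qquad\varphi=w_1+w_3,\qquad\Sigma=\{\varphi=0\}.
\]

\begin{theorem}\label{main}
Let $0<\varrho<\frac{1-2s}{2(1+2s)}$. There are initial data with
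\[
f_i^{\rm in}\ge0,\qquad f_1^{\rm in}+f_2^{\rm in}=f_3^{\rm in}=M,\qquad E^{\rm in},B^{\rm in}\in C^\varrho(\mathbb T^3),\qquad\nabla\cdot E^{\rm in}=\nabla\cdot B^{\rm in}=0,
\]
and an admissible $\beta$, with the following property. For every $T>0$ and every solution of the three-species system with a defect measure on $[0,T)$, the defect of $f_1$ associated with $(M,\beta)$ satisfies $\nu(\Sigma)>0$. In particular, there is no renormalized solution on any time interval.

The data can be taken arbitrarily close to the equilibrium $(M/2,M/2,M,0,-e_3)$, in $L^1$ for the densities and in $C^\varrho$ for the fields. If $T$ is prescribed in advance, the densities $f_i^{\rm in}$ can be taken smooth.
\end{theorem}

\section{Rigidity of a drifting equilibrium}

Let $\bB$ be a continuous vector field on $\mathbb T^3$ such that
\begin{equation}\label{barF}
\bar B(t,x)=\bB(x-Ut),\qquad\bar E=-U\wedge\bar B
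\end{equation}
solve Maxwell's equations in vacuum. Then $\bar E+v\wedge\bar B=w\wedge\bar B$ is orthogonal to $\nabla_vM$. Hence $(M,M,\bar E,\bar B)$ solves the two-species system. We now show that it is the only solution with these data.

In this section $N=e^{-|w|^2/4}$ and $\langle w\rangle^2=1+|w|^2$.

\begin{lemma}\label{Q}
For $g\ge0$, $0\le f\le N$ and Lipschitz $\xi(v)$, we have
\[
|Q(g,N)|\le C\|g/N\|_\infty\langle w\rangle^2N,\qquad\int|Q(g,N)|\,dv\le C\int g\langle w\rangle^2dv,
\]
\[
\Big|\int Q(g,f)\xi\,dv\Big|\le C\|\nabla\xi\|_\infty\int g\langle w\rangle^2dv .
\]
\end{lemma}

\begin{proof}
The last bound follows from $\int Q(g,f)\xi=\iiint b\,g_*f(\xi'-\xi)$ and $|v'-v|\le\theta|v-v_*|$. For the angles $\theta>\pi/2$, the first two bounds hold for the gain and loss terms separately.

We may therefore assume that $b$ is supported in $\theta\le\pi/2$. The cancellation lemma \cite{ADVW} then states that $\iint b(g_*'-g_*)\,d\sigma dv_*=S*g$, with $S=C|z|^\gamma$. Thus
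\[
Q(g,N)=\iint b\,g_*'(N'-N)\,d\sigma dv_*+N\,(S*g).
\]
The same lemma and the bound $(N_*-N_*')_+\le C|v_*-v_*'|N_*^{1/2}$ give
\[
\Lambda(v):=\iint b\,|N_*-N_*'|\,d\sigma dv_*\le2\iint b\,(N_*-N_*')_+\,d\sigma dv_*+|S*N|\le C\langle w\rangle^2 .
\]
The first estimate follows because $N_*'|N'-N|=N|N_*-N_*'|$. The second follows because $\iiint b\,g_*'|N'-N|=\int g\Lambda$.
\end{proof}

\begin{proposition}\label{rigid}
Every solution of the two-species system with a defect measure and with initial data $(M,M,\bar E(0),\bar B(0))$ coincides with $(M,M,\bar E,\bar B)$.
\end{proposition}

\begin{proof}
Let $\delta F=(E-\bar E,B-\bar B)$ and $\mathcal H=\sum_\pm H(f_\pm|M)+\frac12\|\delta F\|_2^2$. Testing Maxwell's equations with a mollification of $(\bar E,\bar B)$ gives $\int\delta F\cdot(\bar E,\bar B)\,dx=-\int_0^t\!\int J\cdot\bar E$. Together with \eqref{entropy} and the conservation of mass, this yields
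\begin{equation}\label{mod}
\mathcal H(t)\le\int_0^t\!\!\int J\cdot\bar E-\iint g(t)\,U\cdot w\,dxdv .
\end{equation}
It remains to compute the momentum.

Take $R\ge e^2$ and an admissible $\beta$ that equals $z$ on $[0,R]$ and is constant on $[2R,\infty)$. Set $\tilde f_\pm=N\beta(f_\pm/N)$, $\tilde g=\tilde f_++\tilde f_-$ and $\Omega_\pm=\{f_\pm>RN\}$. On $\Omega_\pm$ we have $\log(f_\pm/M)\ge\log R+|w|^2/4$, so that
\begin{equation}\label{excess}
\iint_{\Omega_\pm}f_\pm\langle w\rangle^2\le C\mathcal H,\qquad\iint_{\Omega_\pm}f_\pm\langle w\rangle\le\eps_R\mathcal H,
\end{equation}
where $\eps_R\to0$ as $R\to\infty$. We fix $R$ such that $\eps_R\le\frac1{10}$. Since $\tilde f_\pm$ lies between $\min(f_\pm,M)$ and $f_\pm$, and $\tilde f_\pm\le2RN$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{L2}
\Big\|\int|\tilde f_\pm-M|\langle w\rangle\,dv\Big\|_{L^2_x}^2\le C\iint\big(\sqrt{f_\pm}-\sqrt M\big)^2\le C\mathcal H .
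\end{equation}

Write \eqref{ren} as $\cT_\pm\tilde f_\pm=Q(g,\tilde f_\pm)+r_\pm+m_\pm$, where $m_\pm\ge0$ is its second line. We have
\[
|r_\pm|\le C\,\mathbf 1_{\Omega_\pm}\big(|\delta F||w|N+|Q(\tilde g,N)|+|Q(g-\tilde g,N)|\big).
\]
By Lemma \ref{Q} and \eqref{excess}, $\|r_\pm(t)\|_{L^1}\le C\mathcal H(t)$; for the first term we use $(\int\mathbf 1_{\Omega_\pm}|w|N\,dv)^2\le C\int\mathbf 1_{\Omega_\pm}N\,dv$. Now test the equation with velocity cutoffs increasing to $1$. Since $\iint\tilde f_\pm\le\iint f_\pm=\iint M$, the mass of $m_\pm$ up to time $t$ is at most $C\int_0^t\mathcal H$.

Next, for $V\ge1$, test with $\xi=(U\cdot w)\chi(|w|/V)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$. Summing over both species gives
\[
\iint\tilde g(t)\xi=\int_0^t\!\!\iint(\tilde f_+-\tilde f_-)(E+v\wedge B)\cdot\nabla\xi+\int_0^t\!\!\iint Q(g,\tilde g)\xi+O\Big(V\int_0^t\mathcal H\Big).
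\]
We estimate each term.
\begin{itemize}
\item The part of the force due to $\delta F$ contributes $O(\int_0^t\mathcal H)$, by \eqref{L2}.
\item We have $(\bar E+v\wedge\bar B)\cdot\nabla\xi=\chi\,v\cdot\bar E$. So the rest of the force contributes $\int_0^t\!\int J\cdot\bar E+O(\int_0^t\mathcal H+e^{-V^2/8})$.
\item The term $Q(g-\tilde g,\tilde g)$ contributes $O(\int_0^t\mathcal H)$, by Lemma \ref{Q}.
\item The term $Q(\tilde g,\tilde g)$ conserves momentum and $\tilde g\le4RN$, so it contributes $O(e^{-V^2/8})$.
\item The left-hand side differs from $\iint g(t)\,U\cdot w$ by at most $\frac12\mathcal H(t)+Ce^{-V^2/8}$, by \eqref{excess}.
\end{itemize}
Inserting these bounds in \eqref{mod}, we obtain $\mathcal H(t)\le CV\int_0^t\mathcal H+Ce^{-V^2/8}$. Hence $\mathcal H\le Ce^{CVT-V^2/8}$, and we let $V\to\infty$.
\end{proof}

Consider now a solution of the three-species system whose unlabelled data are as in Proposition \ref{rigid}. Then $f_1+f_2=M$ and $g=2M$. Use the variables $y=x-Ut$ and $w$, and set
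\[
c=\frac{2f_1}M-1\in[-1,1],\qquad\cT=\partial_t+w\cdot\nabla_y+(w\wedge\bB(y))\cdot\nabla_w,\qquad\cL c=2\iint bM_*(c'-c)\,d\sigma dw_* .
\]
Apply \eqref{ren} with $N=M$ and $\beta(z)=z$ on $[0,1]$. The defects of $f_1$ and $f_2$ add up to zero, so both vanish. Then take $\beta(z)=12z-4z^2$ on $[0,1]$, which is the $\beta$ of Theorem \ref{main}, and call its defect $\nu$. We obtain
\begin{equation}\label{lin}
\cT c=\cL c,\qquad M\big(\cL(c^2)-\cT(c^2)\big)=\mathfrak n:=2M\iint bM_*(c'-c)^2\,d\sigma dw_*+\nu .
\end{equation}
The operator $\cT$ is antisymmetric and $\cL$ is symmetric with respect to $M\,dw\,dy$. Since $s<\frac12$, compactly supported Lipschitz test functions are allowed in \eqref{lin}.

\section{Resonant waves and their trajectories}

Choose $\mu\in(\frac{2s}{1+2s},\frac12-\varrho)$, and then $\kappa>0$ so small that
\[
\varrho_0:=\frac{1-\mu}{1+\kappa}-\frac12>\max(\varrho,2\kappa).
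\]
In particular $\mu(1+\kappa)<\frac12$. Let $R_m=2^{(1+\kappa)^m}$ and $P_m=\lceil R_m^\mu\rceil$, and define
\[
\lambda_m=\lceil R_m/P_m^2\rceil(P_m^2+1),\qquad\alpha_m=2\arctan(1/P_m),
\]
\[
\omega_m=(\cos\alpha_m,-\sin\alpha_m,1),\qquad p_m=(\sin\alpha_m,\cos\alpha_m,0),\qquad k_m=\lambda_m\omega_m .
\]
Then $k_m\in\mathbb Z^3$, $\lambda_{m+1}\sim\lambda_m^{1+\kappa}$ and $\alpha_m\sim2\lambda_m^{-\mu}$. We also set
\[
L_m=\log\lambda_m,\qquad\Delta_m=\frac{L_m}{\lambda_{m-1}\alpha_{m-1}},\qquad a_m=\Delta_m\sqrt{\lambda_m}=\lambda_m^{-\varrho_0+o(1)} .
\]
Note that $\sum L_m^{-1/2}<\infty$, and that $\prod_{i\le m}(CL_i)=\lambda_m^{o(1)}$ for any fixed $C$. Below, $\eps>0$ denotes an exponent that depends only on $\mu,\kappa,\varrho$ and may decrease from line to line.

For a large $m_0$, we take
\begin{equation}\label{field}
\bB(y)=-e_3+\sum_{m\ge m_0}a_m\,(\omega_m\wedge p_m)\cos(k_m\cdot y).
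\end{equation}
The series is small in $C^\varrho$. Since $|k_m|=U\cdot k_m$, its $m$-th term generates through \eqref{barF} a plane wave in vacuum, with electric field $\sqrt2\,a_mp_m\cos(k_m\cdot x-|k_m|t)$. So Proposition \ref{rigid} applies.

The trajectories $z=(y,w)$ of $\cT$ solve
\[
\dot y=w,\qquad\dot w=e_3\wedge w+\sum_mF_m(z),\qquad F_m=a_m\big[(w\cdot p_m)\omega_m-(w\cdot\omega_m)p_m\big]\cos(k_m\cdot y).
\]
We only consider them in the ball $\cB=\{|w+e_2|<\frac1{100}\}$. There, the derivatives of $\varphi$ and of $\omega_m\cdot w$ along trajectories are within $\frac1{20}$ of $1$, and
\begin{equation}\label{res}
|\omega_m\cdot w-\varphi-\alpha_m|\le\alpha_m/50 .
\end{equation}
Thus the resonances $\omega_m\cdot w=0$ are crossed one after another, and they accumulate on $\Sigma$ from the side $\varphi<0$.

Given two trajectories $z$ and $z'$, we write $(Y,W)=z'-z$.

\begin{lemma}\label{two}
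Let $I$ be an interval of length at most $\tau\le1$. Assume that $|\omega_m\cdot(w+\ell W)|\ge d_m$ on $I$ for all $\ell\in[0,1]$, with $d_m\le1$. Then
\begin{equation}\label{vdc}
\Big|\int_I\big(F_m(z')-F_m(z)\big)dt\Big|\le\frac{Ca_m}{\max(d_m,\lambda_m^{-1/2})}\sup_I\big(|Y|+\tau|W|\big).
\end{equation}
If $\eta:=\tau+\sum_ma_m\tau/\max(d_m,\lambda_m^{-1/2})$ is small enough, then for $t,t'\in I$,
\begin{equation}\label{free}
|Y(t')-Y(t)-(t'-t)W(t)|+\tau|W(t')-W(t)|\le C\eta\big(|Y(t)|+\tau|W(t)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $F_m(z')-F_m(z)$ as the integral over $\ell\in[0,1]$ of the derivative of $F_m(y+\ell Y,w+\ell W)$. The derivative in $w$ is $O(a_m|W|)$.

The derivative in $y$ is $\sin\Theta$ times an amplitude, where $\Theta=k_m\cdot(y+\ell Y)$. The supremum and the total variation of this amplitude are at most $Ca_m\lambda_m\sup(|Y|+\tau|W|)$. Moreover $|\dot\Theta|\ge\lambda_md_m$ and $\ddot\Theta\ge\lambda_m/2$. By van der Corput's lemma, the integral of $\sin\Theta$ over any subinterval is at most $C/\max(\lambda_md_m,\sqrt{\lambda_m})$. This gives \eqref{vdc}. Summing over $m$ and absorbing the supremum gives \eqref{free}.
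\end{proof}

We call \emph{stage $j$} the region $-2\alpha_j\le\varphi\le-2\alpha_{j+1}$. Along $z$, let $t_j^-$ be the time of entry in stage $j$, and let $t_j$ be the time at which $\omega_j\cdot w=0$.

\begin{lemma}\label{stage}
Assume that $z(t^*)$ is in stage $j$ and that $q:=|Y(t^*)|+\alpha_j|W(t^*)|\le L_j^2/\lambda_j$.
\begin{enumerate}
\item[(a)] On $[t_j^-,t^*]$, we have $|W|\le C\lambda_j\Delta_jq$ and $|Y|\le C\alpha_j\lambda_j\Delta_jq$.
\item[(b)] For $t_j\le t\le t^*$, we have $|Y(t)-Y(t^*)-(t-t^*)W(t^*)|\le\lambda_j^{-\eps}q$.
\item[(c)] If $t^*\ge t_j+\alpha_j/10$, set $\delta_j=k_j\cdot\big(Y(t^*)+(t_j-t^*)W(t^*)\big)$. Then
\[
W(t_j^-)=h_j\Delta_j\big[\cos(\vartheta_j+\delta_j)-\cos\vartheta_j\big]\omega_j+O(\Delta_j\lambda_j^{-\eps}),
\]
where $h_j\in[2,3]$ and $\vartheta_j$ depend only on $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$ from $\lambda,\alpha,a,\Delta,L$. By continuity we may assume that $|W|\ll\lambda^{-1/2}$, because (a) improves this to $|W|\le CaL^2\lambda^{-1/2}$.

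Cut $[t_j^-,t^*]$ into $O(L)$ intervals $I$, each of length at most $\tau_I=\max(\operatorname{dist}(I,t_j),\lambda^{-1/2})$. By \eqref{res}, we can take $d_m=\alpha_m/2$ for $m<j$ and $d_m=\alpha_{j+1}/2$ for $m>j$. Also $\max(d_j,\lambda^{-1/2})\ge\tau_I/C$. Both $\alpha_j/\alpha_{j-1}$ and $a_{j+1}\alpha_j/\alpha_{j+1}$ are $O(\lambda^{-\eps})$. So Lemma \ref{two} applies on $I$ with
\[
\eta_I\le C\big(a+\lambda^{-\eps}\tau_I/\alpha\big),\qquad\sum_I\eta_I\le\lambda^{-\eps},
\]
and the second term in $\eta_I$ accounts for the rotation and for all the waves $m\neq j$.

Go backward from $t^*$ to $t_j$. The quantity $|Y|+(t-t_j+\lambda^{-1/2})|W|$ does not increase under free backward motion, so by \eqref{free} it stays below $Cq$. Each interval $I$ therefore changes $W$ by $O(\eta_Iq/\tau_I)$, and changes the free prediction of $Y$ up to time $t_j$ by $O(\eta_Iq)$. This proves (b). It also gives $|W|\le Cq(a\sqrt\lambda+1/\alpha)\le C\lambda\Delta q$ on this part.

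Before $t_j$, let $W^*=\sup|W|$. Then $|Y|\le Cq+|t-t_j|W^*$, so each interval changes $W$ by $O(\eta_I(q/\tau_I+W^*))$. Summing and absorbing $W^*$ proves (a).

We turn to (c). The value $W(t^*)$ is $O(\Delta\lambda^{-\eps})$. By (a) and \eqref{vdc}, so are the contributions to $W(t_j^-)$ of the rotation and of the waves $m\ne j$. It remains to integrate $F_j$.

Let $I_0=\{|t-t_j|\le\lambda^{-1/2+\eps_1}\}$, where $\eps_1$ is much smaller than $\varrho$ and than the exponents $\eps$ met so far. Outside $I_0$, van der Corput's lemma bounds the integral of $F_j$ along either trajectory by $C\Delta\lambda^{-\eps_1}$. On $I_0$, since $\dot w$ is $C^\varrho$ in time,
\[
k_j\cdot y(t)=k_j\cdot y(t_j)+\tfrac12\lambda A_j(t-t_j)^2+O(\lambda^{-\varrho/2+3\eps_1}),\qquad A_j=\omega_j\cdot\dot w(t_j).
\]
By (a) and (b), $k_j\cdot Y=\delta_j+O(\lambda^{-\eps}L^2+aL^2\lambda^{\eps_1})$ on $I_0$. The bracket in $F_j$ equals $(w(t_j)\cdot p_j)\omega_j+O(\lambda^{-1/2+\eps_1})$ there, for both trajectories. Since $a|I_0|=2\Delta\lambda^{\eps_1}$, all these errors are negligible. The Fresnel integral then gives (c), with
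\[
\vartheta_j=k_j\cdot y(t_j)+\pi/4,\qquad h_j=-\big(w(t_j)\cdot p_j\big)\sqrt{2\pi/A_j}.\qedhere
\]
\end{proof}

Taking $q=0$ shows that trajectories in $\{\varphi<0\}$ are unique backward in time.

\section{Mixing of the labels}

Fix non-zero smooth functions $\chi_0(w)$ and $\chi_1(r)$ with values in $[0,1]$. We take $\chi_0$ supported in $\{|w+e_2|<\frac1{200}\}$ with $\chi_0(-e_2)=1$, and $\chi_1$ supported in $(\frac13,\frac23)$. The initial labels are
\begin{equation}\label{data}
c^{\rm in}=\sum_{m\ge m_0}\operatorname{Re}\psi_m^{\rm in},\qquad\psi_m^{\rm in}=\chi_0(w)\chi_1(-\varphi/\alpha_m)e^{ik_m\cdot y},
\end{equation}
that is, $f_1^{\rm in}=\frac12M(1+c^{\rm in})$ and $f_2^{\rm in}=\frac12M(1-c^{\rm in})$. The terms of the sum have disjoint supports.

Fix a large $m$ with $3\alpha_m<T$. For $\varphi<0$, let $\psi$ be the function obtained by transporting $\psi_m^{\rm in}$ along the trajectories. It is supported in $\{t\le\alpha_m,\ w\in\cB\}$, and $|\psi|\le1$.

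\begin{lemma}\label{mix}
The function $\psi$ is locally Lipschitz in $\{\varphi<0\}$. It satisfies $\cT\psi=0$, and $|\nabla_w\psi|\le\lambda_j^{1-\mu+o(1)}$ in stage $j$. Moreover, if $n>m$ and $-\frac23\alpha_n\le\varphi\le-\frac13\alpha_n$, then
\begin{equation}\label{avg}
\Big|\frac1{2\pi}\int_0^{2\pi}\psi\big(t,y+he_3/\lambda_n,w\big)\,dh\Big|\le\eps_m,
\end{equation}
where $\eps_m$ is independent of $n$ and tends to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Follow two trajectories backward. Let $q_j$ be the value of $|Y|+\alpha_j|W|$ at the last time spent in stage $j$. If they are close enough, Lemma \ref{stage}(a) gives $\lambda_{j-1}q_{j-1}\le CL_j\lambda_jq_j$. By (a) and (b), the two values of $\psi_m^{\rm in}$ differ by at most $C\lambda_mq_m$. This proves the Lipschitz bounds in $(y,w)$. Since $\psi$ is constant along trajectories, it is also locally Lipschitz in $t$, and $\cT\psi=0$.

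To prove \eqref{avg}, we may assume that the integrand is non-zero at some point of the segment. Take the trajectory through that point as $z$. The other trajectories start with $Y=he_3/\lambda_n$ and $W=0$, where $h$ runs over an interval of length $2\pi$ containing $0$. Thus $\delta_n=h$.

Apply Lemma \ref{stage} successively for $j=n,\dots,m+1$. Parts (a) and (c) give $q_{j-1}\le CL_j/\lambda_{j-1}$, so the hypothesis of the lemma is preserved. Since $t_j^--t_{j-1}$ is comparable to $\alpha_{j-1}$ and $\omega_{j-1}\cdot\omega_j$ is close to $2$, they also give
\begin{equation}\label{rec}
\delta_{j-1}=\Theta_j(\delta_j)+O(\lambda_j^{-\eps}),\qquad\Theta_j(\delta)=\ell_j\big[\cos(\vartheta_j+\delta)-\cos\vartheta_j\big].
\end{equation}
Here $\ell_j$ depends only on $z$, and $|\ell_j|$ is comparable to $L_j$.

In the last step we replace $t_m$ by $0$ in the definition of $\delta_m$. This is allowed because $t_{m+1}^-$ is also comparable to $\alpha_m$. By (a) and (b), $k_m\cdot Y(0)=\delta_m+O(\lambda_m^{-\eps})$ and $|W(0)|\le\alpha_m\lambda_m^{-\eps}$. The error in \eqref{rec} is amplified by at most $\prod_{i<j}(CL_i)=\lambda_j^{o(1)}$. Therefore the integrand of \eqref{avg} equals
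\[
\psi(t,z)\,u_n(h)+O(\lambda_m^{-\eps}),\qquad\text{where }u_m(h)=e^{ih},\quad u_j=u_{j-1}\circ\Theta_j .
\]

Let $\langle\cdot\rangle$ denote the mean over a period. The image under $\Theta_j$ of the uniform probability is an arcsine law on an interval of length $2|\ell_j|$. The two end segments of unit length have mass $O(L_j^{-1/2})$. Once they are removed, the density has total variation $O(L_j^{-1/2})$. Integrating by parts against the bounded primitive of $u_{j-1}-\langle u_{j-1}\rangle$, we find $|\langle u_j\rangle-\langle u_{j-1}\rangle|\le CL_j^{-1/2}$. Since $\langle u_m\rangle=0$, we conclude that $|\langle u_n\rangle|\le C\sum_{j>m}L_j^{-1/2}$.
\end{proof}

We need a bound on the effect of collisions. For $w\in\cB$ and $K\ge1$, our assumptions on $b$ give
\begin{equation}\label{K}
\iint bM_*\min(1,K|w'-w|)\,d\sigma dw_*\le CK^{2s}.
\end{equation}
Write $[\phi]=\int bMM_*|\phi'-\phi|$, integrated in all variables, so that $\int|\cL\phi|M\le2[\phi]$. Suppose that $|\phi|\le1$, that $\phi$ is supported in $\cB$ and in a time interval of length $T_0$, and that $|\nabla_w\phi|\le K_d$ for $d/2\le|\varphi|\le2d$. A dyadic partition of unity in $|\varphi|$, the symmetry of collisions and \eqref{K} give
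\begin{equation}\label{dyadic}
[\phi]\le CT_0\sum_dd\,(K_d+1/d)^{2s},
\end{equation}
where the sum runs over the dyadic layers that meet the support of $\phi$.

We now define fluxes through thin layers. Fix a smooth $\chi(t,w)\in[0,1]$ with compact support in $(0,2\alpha_m)\times\cB$, equal to $1$ for $\alpha_m/5\le t\le\alpha_m$ and $|w+e_2|\le\frac1{150}$. For small $d\ne0$, let $\zeta_d(\varphi)$ increase smoothly from $0$ to $1$ in the layer between $d$ and $2d$, with $\zeta_d'\le C/|d|$. Set
\[
\cF_d(u)=\int u\,\chi\,(\cT\zeta_d)\,M\,dtdydw .
\]
This is a positive functional, and $\cF_d(1)\le C\alpha_m$.

\begin{proposition}\label{left}
If $m$ is large enough, then for every continuous $u$ with $|u|\le1$,
\[
\liminf_{n\to\infty}\cF_{-\alpha_n/3}\big((c-u)^2\big)\ge\alpha_m/C .
\]
\end{proposition}

\begin{proof}
Let $d=-\alpha_n/3$, and test the first equation of \eqref{lin} with $\phi=\bar\psi(1-\zeta_d)$. For large $n$ we have $\chi=1$ on the support of $\psi\zeta_d'$. Hence
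\[
\cF_d(c\bar\psi)=\iint c^{\rm in}\,\overline{\psi_m^{\rm in}}\,M+\int c\,(\cL\phi)\,M .
\]
The first term on the right is at least $\alpha_m/C$. By Lemma \ref{mix} and \eqref{dyadic}, the second is bounded by
\[
C\alpha_m\sum_{j\ge m}\lambda_j^{-\mu+2s(1-\mu)+o(1)},
\]
which is $o(\alpha_m)$ because $\mu>\frac{2s}{1+2s}$.

On the other hand, $u\,\cT\varphi$ is uniformly continuous on the support of $\chi$. So in $\cF_d(u\bar\psi)$ we may replace $\psi$ by its average \eqref{avg}, with an error that vanishes as $n\to\infty$. This gives $\limsup_n|\cF_d(u\bar\psi)|\le C\eps_m\alpha_m$. Therefore $\liminf_n|\cF_d((c-u)\bar\psi)|\ge\alpha_m/C$, and the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\section{A strong trace beyond the resonances}

The oscillations of Proposition \ref{left} do not yet force a defect, since they could be unmixed on the other side of $\Sigma$. We now exclude this. From here on, $m$ and $\chi$ are fixed, and constants may depend on them.

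Let $d_1<d_2$ define disjoint layers. Set $\phi=\chi(\zeta_{d_1}-\zeta_{d_2})$ and $\delta=\max|d_i|$. Let $u$ be Lipschitz on the support of $\phi$, with $|u|\le1$. Test the second equation of \eqref{lin} with $\phi$ and the first with $u\phi$. Since $[\phi]\le C\delta^{1-2s}$ by \eqref{dyadic}, we obtain
\begin{equation}\label{balance}
\cF_{d_1}\big((c-u)^2\big)-\cF_{d_2}\big((c-u)^2\big)=\int\phi\,d\mathfrak n+2\int\big(c\,\cL(u\phi)+(c-u)\phi\,\cT u\big)M+O(\delta^{1-2s}).
\end{equation}

In the region $\varphi\ge\delta/4$, \eqref{res} shows that $\omega_j\cdot w\ge\max(\alpha_j,\delta)/C$ for every $j$. Since $a_j\le\alpha_j^\eps$, estimate \eqref{free} holds there for $\tau\le C\delta$, with
\begin{equation}\label{eta}
\eta\le C\tau\delta^{\eps-1}.
\end{equation}
Consider two trajectories that start from the same position with nearby velocities in $\{\varphi>0\}$, or from the same point of $\Sigma$. Summing \eqref{free} over dyadic values of $\varphi$ gives, for small $t$,
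\begin{equation}\label{lip}
|W(t)|\le C|W(0)|,\qquad|Y(t)|\le Ct|W(0)|.
\end{equation}
So the forward flow $\Phi_t$ is unique, and hence continuous, on $\{\varphi\ge0\}$. It is locally Lipschitz on $\{\varphi>0\}$. It preserves Lebesgue measure there, being the limit of the flows of the partial sums of \eqref{field}.

We denote by $\cA$ a layer $\{\delta/2\le\varphi\le C\delta\}$, restricted to a compact neighbourhood of the support of $\chi$ in $(0,T)\times\cB$. It may be enlarged slightly a finite number of times. Let $D_\delta$ be the $\mathfrak n$-measure of $\{0<\varphi<C\delta\}$, restricted in the same way. Then $D_\delta\to0$ as $\delta\to0$.

For $\tau\le\delta$ and $r\le\delta/100$, let $\rho(Y,W)$ be a mollifier of size $r\tau$ in $Y$ and $r$ in $W$. Write $Pc(t,z)=\int c(t,z')\rho(z'-z)\,dz'$. Let $P^{\tau'}$ be the same operator with the sheared kernel $\rho(Y-\tau'W,W)$.

\begin{lemma}\label{step}
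For $0\le\tau'\le4\tau$,
\[
\big\|P^{\tau'}c(t+\tau',\Phi_{\tau'}z)-Pc(t,z)\big\|_{L^1(\cA)}\le C\big(\tau\delta^\eps+\tau r^{-s}\sqrt{\delta D_\delta}\big).
\]
\end{lemma}

\begin{proof}
Test $\cT c=\cL c$ between the times $t$ and $t+\tau'$ with
\[
\phi_z(t+t',z')=\rho(\Phi_{-t'}z'-z)/M(w'),
\]
which satisfies $\cT\phi_z=0$. By \eqref{free} and \eqref{eta}, the term at the final time is $P^{\tau'}c(t+\tau',\Phi_{\tau'}z)+O(\tau\delta^{\eps-1})$. Since $|\cA|\le C\delta$, this error gives the first term of the bound.

The collision term is at most $\int bMM_*|c'-c||\phi_z'-\phi_z|$. By \eqref{free},
\[
\int|\phi_z'-\phi_z|\,dz\le C\min(1,|w'-w|/r),
\]
and the left-hand side vanishes unless $w$ or $w'$ lies in the enlarged layer. Integrate in $t$ and $t'$. The Cauchy-Schwarz inequality and \eqref{K} then give the bound $C\tau D_\delta^{1/2}(\delta r^{-2s})^{1/2}$.
\end{proof}

\begin{lemma}\label{poinc}
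There is $r=r(\delta)\le\delta/100$, with $\delta r^{-2s}\le1$, such that as $\delta\to0$,
\[
\sup_{|Y|\le Cr\delta,\ |W|\le Cr}\|c(t,y+Y,w+W)-c(t,y,w)\|_{L^1(\cA)}=o(\delta).
\]
\end{lemma}

\begin{proof}
If $s=0$, take $r$ very small and use the continuity of translations in $L^1$.

Let $s>0$. In Carleman's representation \cite{Vi}, the kernel of $\cL$ from $w$ to $w'$ is a constant times
\[
|w'-w|^{-1}\int_{\xi\perp w'-w}|z|^{-1}b\,M(w'+\xi)\,d\xi,\qquad|z|^2=|w'-w|^2+|\xi|^2,\quad\sin\frac\theta2=\frac{|w'-w|}{|z|}.
\]
For $w,w'\in\cB$, the region $1\le|\xi|\le2$ shows that this kernel is at least $|w'-w|^{-3-2s}/C$. Averaging over an intermediate velocity, we deduce for $|W|\ll\delta$ that
\begin{equation}\label{wreg}
\|c(t,y,w+W)-c(t,y,w)\|_{L^1(\cA)}\le C|W|^s\sqrt{\delta D_\delta}.
\end{equation}

Take $\tau=2^{-i}\delta$ and $r=\tau^{1/(2s)}$, and call $P_i$ the corresponding operator $P$. Set $\mathcal E_i=\tau\delta^\eps+\sqrt{\tau\delta D_\delta}$. For $|W|\le Cr$, let $z_1=z+(0,W)$ and $z_2=z+(\tau W,0)$. By \eqref{free}, $\Phi_\tau z_1-\Phi_\tau z_2$ equals $(0,W)$, up to an error of size $\eta r\tau$ in position and $\eta r$ in velocity. Hence, in the list
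\[
P_ic(t,z),\quad P_ic(t,z_1),\quad P_i^\tau c(t+\tau,\Phi_\tau z_1),\quad P_i^\tau c(t+\tau,\Phi_\tau z_2),\quad P_ic(t,z_2),
\]
consecutive terms differ by $O(\mathcal E_i)$ in $L^1(\cA)$, by \eqref{wreg} and Lemma \ref{step}.

So every translation of size $(Cr\tau,Cr)$ changes $P_ic$ by $O(\mathcal E_i)$. Since
\[
P_i-P_{i+1}=(1-P_{i+1})P_i-(1-P_i)P_{i+1},
\]
we get $\|c-P_0c\|_{L^1(\cA)}\le C\sum_i\mathcal E_i=o(\delta)$. The lemma follows, with $r=\delta^{1/(2s)}$.
\end{proof}

\begin{proposition}\label{right}
For every $\eta_0>0$, there is a smooth $u$ with $|u|\le1$ such that
\[
\limsup_{d\to0^+}\cF_d\big((c-u)^2\big)\le\eta_0 .
\]
\end{proposition}

\begin{proof}
Define $P$ with $\tau=\delta$ and with $r$ as in Lemma \ref{poinc}. Let $K(z)=\chi_1(\varphi/\delta-3)$, which is supported in $3\delta<\varphi<4\delta$. For $0\le\varphi\le2\delta$, set
\[
u_\delta(t,z)=\frac{\int_0^{5\delta}Pc(t+t',\Phi_{t'}z)\,K(\Phi_{t'}z)\,dt'}{\int_0^{5\delta}K(\Phi_{t'}z)\,dt'} .
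\]
This function is bounded by $1$ and constant along trajectories. It is locally Lipschitz for $\varphi>0$ and continuous up to $\Sigma$. By \eqref{lip}, $|\nabla_wu_\delta|\le C/r$.

On the layer $\delta\le\varphi\le2\delta$, only the times $t'\le4\delta$ contribute. Lemmas \ref{step} and \ref{poinc} therefore show that $u_\delta-c$ is $o(\delta)$ in $L^1$ of this layer. Hence $\cF_\delta((c-u_\delta)^2)=o(1)$.

Apply \eqref{balance} with $d_1=d\in(0,\delta/2)$, $d_2=\delta$ and $u=u_\delta$. We have $\cT u_\delta=0$ and $\int\phi\,d\mathfrak n\le D_\delta$. By the symmetry of collisions, the Cauchy-Schwarz inequality and \eqref{dyadic},
\[
\Big|\int c\,\cL(u_\delta\phi)M\Big|\le CD_\delta^{1/2}[u_\delta\phi]^{1/2}\le CD_\delta^{1/2}\big(\delta r^{-2s}+\delta^{1-2s}\big)^{1/2}=o(1).
\]
Thus $\sup_{d<\delta/2}\cF_d((c-u_\delta)^2)\to0$ as $\delta\to0$. It now suffices to fix $\delta$ small and to take a smooth $u$ that is uniformly close to $u_\delta$ on $\Sigma\cap\operatorname{supp}\chi$.
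\end{proof}

\section{The defect measure}

\begin{proof}[Proof of Theorem \ref{main}]
Take the fields \eqref{barF}, \eqref{field} and the labels \eqref{data}. As $m_0\to\infty$, these data converge to $(M/2,M/2,M,0,-e_3)$ in the stated norms.

Consider any solution with a defect measure on $[0,T)$. By Proposition \ref{rigid}, the function $c$ satisfies \eqref{lin}. Choose $m$ so large that $3\alpha_m<T$ and that Proposition \ref{left} holds. Given $\eta_0>0$, let $u$ be provided by Proposition \ref{right}.

Apply \eqref{balance} with $d_1=-\alpha_n/3$ and $d_2=\alpha_n$, and let $n\to\infty$. Since $u$ is smooth, \eqref{dyadic} shows that the last two terms on the right tend to $0$. The first term tends to $\int_\Sigma\chi\,d\mathfrak n$. This equals $\int_\Sigma\chi\,d\nu$, because $\mathfrak n-\nu$ is a locally integrable function. Propositions \ref{left} and \ref{right} therefore give $\int_\Sigma\chi\,d\nu\ge\alpha_m/C-\eta_0$. Letting $\eta_0\to0$, we conclude that
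\[
\nu\big(\Sigma\cap\{t\le2\alpha_m\}\big)\ge\alpha_m/C>0 .
\]

Only the $m$-th term of \eqref{data} was used. If $T$ is prescribed, we keep that term alone, and the initial densities are then smooth.
\end{proof}

The example also bears on the two-species system. There the solution $(M,M,\bar E,\bar B)$ is unique and its field is H\"older continuous. Nevertheless, the linear Boltzmann equation in this field has bounded data with no renormalized solution. An existence proof for two species therefore cannot rest on a renormalization property valid for the fields of all solutions.

\end{document}
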